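\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}
\newcommand{\ride}{\textsc{RideHail}}

\title{Online Stochastic Max-Weight Bipartite Matching:\\ Beyond Three Quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
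In online stochastic max-weight bipartite matching, vertices arrive in a known order and draw their edge weights independently from known distributions. Papadimitriou, Pollner, Saberi and Wajc asked how well a polynomial-time algorithm can approximate the optimal \emph{online} algorithm for this problem. They obtained a ratio of $0.51$, which later work raised to $0.526$, $1-1/e$, $0.652$ and finally $0.678$.

\smallskip
We give a polynomial-time $0.754$-approximation, for arbitrary explicitly given weight distributions. The algorithm caps the probability of using each offline vertex and charges a price for using it. Its analysis compares the set of free vertices with a mixture of two distributions: a product distribution, and a point mass in which every vertex is still free.

\smallskip
We also show that no rounding of the standard LP relaxation achieves $0.808$ of the LP value, and that approximating the online optimum within any constant factor above $10/11$ is NP-hard.
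\end{abstract}

\section{Introduction}

A platform that assigns resources to requests as they arrive can lose value in two ways. It does not know the future, and it may lack the time to make the best use of what it does know. Prophet inequalities measure the first loss. This paper concerns the second.

We study the \ride{} problem of Papadimitriou, Pollner, Saberi and Wajc~\cite{PPSW}. There are $m$ offline vertices, called \emph{bins}, and $n$ online vertices, called \emph{balls}. At time $t$, ball $t$ arrives independently with probability $p_t$. An arriving ball can be matched, immediately and irrevocably, to a free neighboring bin $i$, for a gain of $w_{i,t}\ge 0$. All probabilities and weights are known in advance. The benchmark is $\opton$, the largest expected gain of an online algorithm with unlimited computation.

Against the offline optimum, the best possible ratio is $1/2$~\cite{KS,FGL,EFGT}. Against $\opton$, the authors of~\cite{PPSW} proved two results: polynomial time suffices for a ratio of $0.51$, and some unspecified ratio close to $1$ is PSPACE-hard to achieve. The algorithmic ratio has since been improved four times~\cite{SW,BDM,NSW,BDPSW}. The best bound we know of is $0.678$, due to Braverman, Derakhshan, Pollner, Saberi and Wajc~\cite{BDPSW}.

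We narrow the range from both sides. On the negative side, settling for NP-hardness gives an explicit constant by a short reduction.

\begin{theorem}\label{thm:hard}
For every constant $\varepsilon>0$, it is NP-hard to approximate $\opton$ for \ride{} within a factor of $10/11+\varepsilon$.
\end{theorem}

Our main result is on the positive side. Throughout the paper,
\begin{equation}\label{eq:alpha}
\alpha:=\Big(1+\tfrac{114}{137}\,e^{-107/114}\Big)^{-1}=0.7544\ldots
\end{equation}

\begin{theorem}\label{thm:main}
There is a polynomial-time online algorithm for \ride{} with expected gain at least $\alpha\cdot\opton$. The same holds when each ball independently draws its vector of edge weights from an arbitrary, explicitly given distribution.
\end{theorem}

This also improves the ratio of $0.685$ known for vertex-weighted instances~\cite{BDPSW}. For vertex-weighted matching with independent arrivals, no online algorithm is better than $3/4$-competitive against the offline optimum~\cite{TWW}. Hence the online benchmark admits a strictly better ratio than the offline one in that special case too.

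Like the earlier algorithms, ours is compared with the relaxation LP-Match of~\cite{TT,PPSW}. The \emph{integrality gap} of this LP is the infimum, over all instances, of $\opton$ divided by the LP value. We do not determine it exactly. Our algorithm shows that it is greater than $0.754$, and an instance with three bins shows that it is less than $0.808$ (Appendix~\ref{app:gap}). So Theorem~\ref{thm:main} covers more than half of the distance from $0.678$ to the best ratio provable with this LP.

\subsection{Techniques}

This subsection is an informal overview. The proofs do not rely on it.

\subsubsection{Hardness}
As in~\cite{PPSW}, early balls encode an assignment, and rare late balls test clauses. We start from H\aa stad's linear equations~\cite{Has}. They let us give the early balls a small total weight, while still ensuring that an algorithm gains essentially nothing by skipping them.

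\subsubsection{Algorithm}

\paragraph{\underline{One factor for all sets.}}
Let $x$ be an LP solution, and let $q_{i,t}=1-\sum_{t'<t}x_{i,t'}$ be the probability, according to the LP, that bin $i$ is free at time $t$. Suppose that a free bin $i$ is matched at time $t$ with conditional probability at most $x_{i,t}/q_{i,t}$. Braverman, Derakhshan and Molina Lovett~\cite{BDM} showed that a set $T$ of bins is then entirely matched before time $t$ with probability at most $\prod_{i\in T}(1-q_{i,t})$. It follows that a ball which the LP always matches is turned away with probability at most $1/e$.

The induction behind this bound is linear, and it derives the bound for $T$ from earlier bounds for $T$ and the sets $T\setminus\{i\}$. Our starting point is that if the \emph{singletons} satisfy the bound with an extra factor $c<1$, then so does every nonempty set. An algorithm that aims for a ratio of $c$ can afford this factor for singletons, by declining matches in excess of $c\cdot x$. Its free set is then at least as useful as the following random set:
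\begin{center}
\emph{with probability $1-c$ all bins are free; otherwise, bins are free independently.}
\end{center}
The failure probability drops from $1/e$ to $c/e$. We need $1-c/e\ge c$, which allows $c=e/(e+1)\approx0.731$.

\paragraph{\underline{Prices.}}
Enforcing prescribed marginals would require estimating the distribution of the algorithm's state. We instead charge a price for each bin. The prices come from a submodular lower bound on the algorithm's future gain, built backwards in time. The price of a bin is its marginal value when all bins are free, which by submodularity is its smallest marginal value. All prices are computed exactly, without sampling.

\paragraph{\underline{Reshaping the caps.}}
To pass $3/4$, we slow down bins that the LP has barely used and speed up bins that it has nearly exhausted. Rescaling of this kind was introduced by Naor, Srinivasan and Wajc~\cite{NSW} and is also used in~\cite{BDPSW}. It could hurt a ball that spreads its LP mass thinly over many barely used bins. We rule this out by decomposing each ball's LP vector into vertices of a polytope. The analysis then reduces to two elementary inequalities for the exponential function.

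\subsection{Related Work}

After~\cite{PPSW}, the ratio for our problem was improved to $0.526$ by Saberi and Wajc~\cite{SW}, to $1-1/e$ in~\cite{BDM}, to $0.652$ in~\cite{NSW}, and to $0.678$ in~\cite{BDPSW}. The last paper named such guarantees \emph{philosopher inequalities}. The works closest to ours are~\cite{BDM,BDPSW}. Besides the ideas credited above, our rule for choosing among free bins has the same prefix probabilities as the pivotal sampling step of~\cite{BDPSW}. That algorithm discards bins to keep them negatively correlated. Ours discards nothing and allows positive correlation.

Several other ingredients have precedents. Declining matches to hold marginals at a fixed fraction of an LP solution is standard in prophet inequalities~\cite{Ala,EFGT}. Prices derived from approximate value functions appear in~\cite{AHL,TT}. Qiu and Singla~\cite{QS} study the comparison of dependent and independent sampling through submodular functions.

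The PSPACE-hardness result of~\cite{PPSW} was extended to unweighted graphs in~\cite{BDPSW}, and Teng and Yang~\cite{TY} recently proved APX-hardness for i.i.d.\ arrivals. The online benchmark has also been studied for two-stage matching~\cite{PSW}, capacitated allocation~\cite{BKPS}, combinatorial valuations~\cite{STW} and divisible items~\cite{OSS}. For unweighted i.i.d.\ arrivals, D\"utting, Feldman and Molina~\cite{DFM} determined the asymptotically optimal competitive ratio against the offline optimum, without a polynomial-time guarantee.

\section{Preliminaries}

Let $B=\{1,\dots,m\}$ be the set of bins. For $h\in\RR^B$ and $T\subseteq B$ we write $h(T)=\sum_{i\in T}h_i$. We write $z^+=\max(z,0)$ and $S-i=S\setminus\{i\}$. To approximate a quantity $Q$ within a factor $\beta\le1$ means to output a number in $[\beta Q,Q]$. All inputs are rational, and algorithms may sample with given rational probabilities.

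\paragraph{\underline{Linear Equations.}}
Our reduction uses the following theorem.

\begin{lemma}[H\aa stad~\cite{Has}]\label{lem:hastad}
Fix $\delta\in(0,1/4)$. Given a system of linear equations modulo $2$, each in exactly three variables, it is NP-hard to distinguish between two cases: some assignment satisfies at least a $1-\delta$ fraction of the equations, or every assignment satisfies at most a $1/2+\delta$ fraction.
\end{lemma}

\paragraph{\underline{Submodular Functions.}}
For $f:2^B\to\RR$ and $i\in S$, let $\partial_if(S)=f(S)-f(S-i)$. The function $f$ is \emph{monotone submodular} if $\partial_if(S)\ge\partial_if(S')\ge0$ whenever $i\in S\subseteq S'$. This class is closed under nonnegative linear combinations and under replacing $f$ by $S\mapsto f(S-i)$. For $h\ge0$ and $T\subseteq B$, it contains $S\mapsto h(S)$ and $S\mapsto\min(1,h(S\cap T))$.

For $a\in[0,1]^B$, let $R(a)$ be the random set containing each $i$ independently with probability $a_i$. The \emph{multilinear extension} of $f$ is $\bar f(a)=\EE[f(R(a))]$.

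\begin{fact}\label{fact:sub}
Let $f$ be monotone submodular. Then $\bar f$ is affine and nondecreasing in each coordinate. Moreover, for all $D\subseteq S\subseteq B$,
\[
f(S\setminus D)\le f(S)-\sum_{i\in D}\partial_if(S).
\]
\end{fact}
\begin{proof}
For the first statement, condition on the other coordinates. For the second, remove the elements of $D$ one at a time. Removing $i$ lowers $f$ by at least $\partial_if(S)$.
\end{proof}

\paragraph{\underline{Vertex Decompositions.}}
For $q\in[0,1]^B$, define the polytope
\[
\calP(q)=\{\xi\in\RR^B:\ 0\le\xi_i\le q_i\text{ for all }i,\ \ \xi(B)\le1\}.
\]

\begin{fact}\label{fact:vertex}
A vertex $\xi$ of $\calP(q)$ has at most one coordinate with $0<\xi_i<q_i$. Any point of $\calP(q)$ can be written, in polynomial time, as a convex combination of at most $m+1$ vertices.
\end{fact}
\begin{proof}
With two such coordinates, we could shift a small amount between them in either direction, so $\xi$ would not be a vertex. The second statement is the algorithmic form of Carath\'eodory's theorem, which holds for any rational polytope given by explicit inequalities~\cite{GLS}.
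\end{proof}

\section{NP-Hardness}

In this section we prove Theorem~\ref{thm:hard}.

\paragraph{The reduction.}
Take a system of $L$ equations as in Lemma~\ref{lem:hastad}, in which variable $v$ occurs in $d_v$ equations. Create two bins $(v,0)$ and $(v,1)$ for each variable $v$.

The \emph{variable balls} come first. The ball of $v$ arrives with probability $1$ and has edges of weight $d_v/(8L)$ to the two bins of $v$. These weights sum to $3/8$ over all variables.

The $4L$ \emph{clause balls} come next. For each equation, on variables $v_1,v_2,v_3$, and each of the four triples $(b_1,b_2,b_3)$ violating it, there is a ball adjacent to the three bins $(v_j,1-b_j)$. It arrives with probability $\delta/(4L)$, and its edges have weight $1/\delta$.

\begin{lemma}\label{lem:complete}
If some assignment $\sigma$ satisfies at least a $1-\delta$ fraction of the equations, then $\opton\ge 11/8-2\delta$.
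\end{lemma}
\begin{proof}
Match every variable ball, leaving the bins $(v,\sigma(v))$ free. A clause ball now lacks a free neighbor only if $\sigma$ agrees with its triple, and this holds for at most $\delta L$ clause balls. Each clause ball is the first of them to arrive with probability at least $(1-\delta)\delta/(4L)$. Matching the first arrival when possible gives a total expected gain of at least $3/8+(1-\delta)(1-\delta/4)$.
\end{proof}

\begin{lemma}\label{lem:sound}
If every assignment satisfies at most a $1/2+\delta$ fraction of the equations, then $\opton\le10/8+\delta/4$.
\end{lemma}
\begin{proof}
Condition on an algorithm's decisions for the variable balls. If the ball of $v$ was matched, define $\sigma(v)$ so that $(v,\sigma(v))$ is free. Otherwise leave $v$ unassigned. Suppose that $\tau L$ equations contain an unassigned variable, and that $\sigma$ violates $\nu L$ of the other equations.

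The unassigned variables satisfy $\sum_v d_v\ge\tau L$, so the variable balls yield at most $3/8-\tau/8$. A uniformly random completion of $\sigma$ violates a $\nu+\tau/2$ fraction of the equations in expectation. Hence $\nu\ge1/2-\delta-\tau/2$. Each of the $\nu L$ violated equations has a clause ball with no free neighbor. The expected gain from clause balls is therefore at most $1-\nu/4\le 7/8+\delta/4+\tau/8$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\delta$ so small that $(10/11+\varepsilon)(11/8-2\delta)>10/8+\delta/4$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, an approximation within $10/11+\varepsilon$ distinguishes the two cases of Lemma~\ref{lem:hastad}.
\end{proof}

\section{Algorithmic Results}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main} for \ride{}. We state the rounding result in a form that also covers general weight distributions.

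\paragraph{\underline{An LP Relaxation.}}
We use the following LP from~\cite{TT,PPSW}, with $x_{i,t}=0$ for non-edges.
\begin{align*}
\textbf{LP-Match:}\qquad\max\ \ &\sum_{i,t}w_{i,t}\,x_{i,t}\\
\text{s.t.}\ \ &\sum_ix_{i,t}\le p_t&&\text{for all }t,\\
&0\le x_{i,t}\le p_t\Big(1-\sum_{t'<t}x_{i,t'}\Big)&&\text{for all }i,t.
\end{align*}
The constraints $\sum_tx_{i,t}\le1$ of~\cite{PPSW} are implied by these. The LP value is at least $\opton$. Indeed, let $x_{i,t}$ be the probability that an optimal online algorithm matches $(i,t)$. The first constraint holds since ball $t$ is matched only if it arrives. The second holds since the arrival of $t$ is independent of whether $i$ is free at time $t$.

We refine an LP solution into the following object.

\begin{definition}\label{def:plan}
A \emph{plan} splits each possible outcome of each ball $t$ into finitely many \emph{scenarios} $s$. Scenario $s$ has a probability $p_{t,s}$, the weight vector $w^{t,s}\ge0$ of its outcome, and a \emph{target} $\xi^{t,s}\in\RR^B$ that vanishes on non-edges. The probabilities of the scenarios of an outcome sum to the probability of that outcome. Writing
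\[
x_{i,t}=\sum_sp_{t,s}\,\xi^{t,s}_i,\qquad q_{i,t}=1-\sum_{t'<t}x_{i,t'},\qquad q_t=(q_{i,t})_{i\in B},
\]
we require each $\xi^{t,s}$ to be a vertex of $\calP(q_t)$. The \emph{value} of the plan is $\sum_{t,s,i}p_{t,s}\,w^{t,s}_i\,\xi^{t,s}_i$.
\end{definition}

In a plan we have $0\le x_{i,t}\le q_{i,t}$, so all $q_{i,t}$ lie in $[0,1]$.

A feasible solution $x$ of LP-Match yields a plan of the same value, as follows. We may assume $p_t>0$. The outcome ``$t$ does not arrive'' becomes one scenario with zero weights and zero target. The LP constraints say exactly that $(x_{i,t}/p_t)_{i}\in\calP(q_t)$. Decompose this vector using Fact~\ref{fact:vertex}, and split the outcome ``$t$ arrives'' in the same proportions. It therefore suffices to prove the following.

\begin{theorem}\label{thm:round}
Given any plan, Algorithm~\ref{alg:main} runs in polynomial time, and its expected gain is at least $\alpha$ times the value of the plan.
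\end{theorem}

\subsection{The Algorithm}

\paragraph{\underline{Caps.}}
Let
\[
\lambda=\frac{137}{114},\qquad \gamma=\frac{137}{144}=\frac{19}{24}\lambda,\qquad \psi(z)=1-\frac z2+\frac{z^2}6 .
\]
For $q\in[0,1]$, define
\[
g(q)=\lambda\,\psi\big(\min(\lambda q,1/2)\big),\qquad A(q)=\int_0^qg(u)\,du .
\]
One can think of $A(q)$ as a pessimistic estimate of the probability that a bin is free when the LP says that this probability is $q$. The analysis also uses the constants
\[
\kappa=\frac\gamma\lambda\,e^{\lambda/\gamma-1}=1.029\ldots,\qquad c=\frac\alpha\gamma=0.792\ldots
\]
Since $\lambda/\gamma-1-\lambda=-107/114$, definition~\eqref{eq:alpha} reads $1/\alpha=1+\kappa e^{-\lambda}/\gamma$. Hence
\begin{equation}\label{eq:constants}
c\gamma=\alpha,\qquad c\kappa e^{-\lambda}=1-\alpha,\qquad c\kappa\le1 .
\end{equation}

\begin{lemma}\label{lem:curve}
The function $A$ is increasing and concave, with $A(0)=0$ and $A(1)=1$. For all $0\le\xi\le q\le1$:
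\begin{enumerate}
\item[(a)] $g(q)\ge\gamma$ and $q\,g(q)\le A(q)\le\lambda q$;
\item[(b)] $1-g(q)\,q\le e^{-\lambda q}$;
\item[(c)] $1-g(q)\,\xi\le\kappa\,e^{-\lambda\xi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\psi$ decreases on $[0,3/2]$, with $\psi(0)=1$ and $\psi(1/2)=19/24$. So $g$ is nonincreasing with values in $[\gamma,\lambda]$. This gives (a) and shows that $A$ is increasing and concave. Also,
\[
A(1)=\int_0^{1/2}\psi(z)\,dz+\Big(\lambda-\frac12\Big)\frac{19}{24}=\frac49+\frac{137}{144}-\frac{19}{48}=1 .
\]
For (b), put $z=\lambda q\le3/2$. Then $g(q)\ge\lambda\psi(z)$, so
\[
1-g(q)\,q\le1-z+\frac{z^2}2-\frac{z^3}6\le e^{-z}.
\]
For (c), apply $u\le e^{u-1}$ with $u=\frac\lambda\gamma(1-\gamma\xi)$. This gives $1-\gamma\xi\le\kappa e^{-\lambda\xi}$, and $g(q)\ge\gamma$.
\end{proof}

Put $a_{i,t}=A(q_{i,t})$ and $a_t=(a_{i,t})_{i\in B}$. The \emph{cap} of bin $i$ in scenario $s$ of ball $t$, and its average over scenarios, are
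\begin{equation}\label{eq:caps}
h^{t,s}_i=\frac{g(q_{i,t})\,\xi^{t,s}_i}{a_{i,t}},\qquad \rho_{i,t}=\sum_sp_{t,s}\,h^{t,s}_i ,
\end{equation}
where $h_i^{t,s}=0$ if $q_{i,t}=0$. Both lie in $[0,1]$ by Lemma~\ref{lem:curve}(a). In all cases,
\begin{equation}\label{eq:flow}
a_{i,t}\,h_i^{t,s}=g(q_{i,t})\,\xi_i^{t,s},\qquad a_{i,t}\,\rho_{i,t}=g(q_{i,t})\,x_{i,t}.
\end{equation}

\paragraph{\underline{The matching rule.}}
Bin $i$ has a price $\pi_{i,t}$ at time $t$, defined below. Its \emph{surplus} in scenario $s$ is $w^{t,s}_i-\pi_{i,t}$. A ball hands out up to one unit of probability to the free bins of positive surplus. It serves larger surpluses first, and it never gives a bin more than its cap.

\begin{algorithm}[H]
\caption{Rounding a Plan with Caps and Prices}\label{alg:main}
\begin{algorithmic}[1]
\State compute the caps by~\eqref{eq:caps} and the prices by~\eqref{eq:price}--\eqref{eq:Phi}
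\State $S\gets B$ \Comment{the free bins}
\For{$t=1,\dots,n$}
  \State observe the outcome of ball $t$
  \State draw one of its scenarios $s$, with probability proportional to $p_{t,s}$
  \State $z\gets0\in\RR^B$
  \For{$i\in S$ with $w^{t,s}_i>\pi_{i,t}$, in nonincreasing order of $w^{t,s}_i-\pi_{i,t}$}
    \State $z_i\gets\min\big(h^{t,s}_i,\,1-z(B)\big)$
  \EndFor
  \State select at most one bin, selecting $i$ with probability $z_i$
  \State if a bin was selected, match it to $t$ and remove it from $S$
\EndFor
\end{algorithmic}
\end{algorithm}

Note that ball $t$ has scenario $s$ with probability $p_{t,s}$, independently of the past.

For $\theta\ge0$, let $T_{t,s}(\theta)=\{i:w^{t,s}_i-\pi_{i,t}>\theta\}$. The bins of $S\cap T_{t,s}(\theta)$ form a prefix of the inner loop's order, so together they receive probability $\min(1,h^{t,s}(S\cap T_{t,s}(\theta)))$. Given $S$ and $s$, the expected surplus collected at time $t$ is therefore
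\begin{equation}\label{eq:phi}
\varphi_{t,s}(S)=\int_0^\infty\min\big(1,\,h^{t,s}(S\cap T_{t,s}(\theta))\big)\,d\theta .
\end{equation}
Whatever the prices are, this is a nonnegative monotone submodular function of $S$.

\paragraph{\underline{Prices.}}
We define the prices together with set functions $\Phi_{n+1},\Phi_n,\dots,\Phi_1$. Let $\Phi_{n+1}\equiv0$. Given $\Phi_{t+1}$, put $f_{t,m}=\Phi_{t+1}$, and for $i=m,m-1,\dots,1$ let
\begin{align}
\pi_{i,t}&=\partial_if_{t,i}(B),\label{eq:price}\\
f_{t,i-1}(S)&=(1-\rho_{i,t})\,f_{t,i}(S)+\rho_{i,t}\,f_{t,i}(S-i)+\rho_{i,t}\,\pi_{i,t}\,\mathbf 1[i\in S].\label{eq:step}
\end{align}
In words, step~\eqref{eq:step} removes bin $i$ with the largest probability that the caps allow, and credits its price whenever it does so. The prices at time $t$ now determine the functions $\varphi_{t,s}$, and we set
\begin{equation}\label{eq:Phi}
\Phi_t=f_{t,0}+\sum_sp_{t,s}\,\varphi_{t,s}.
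\end{equation}
By induction, all the functions $f_{t,i}$ and $\Phi_t$ are nonnegative and monotone submodular, and all prices are nonnegative. It is useful to rewrite~\eqref{eq:step} as
\begin{equation}\label{eq:step2}
f_{t,i-1}(S)=
\begin{cases}
f_{t,i}(S)-\rho_{i,t}\big(\partial_if_{t,i}(S)-\pi_{i,t}\big)&\text{if }i\in S,\\
f_{t,i}(S)&\text{if }i\notin S.
\end{cases}
\end{equation}
The difference $\partial_if_{t,i}(S)-\pi_{i,t}$ is always nonnegative, by submodularity, and it vanishes at $S=B$. Section~\ref{sec:gain} uses the first property, and Section~\ref{sec:potential} uses the second.

\subsection{Analysis: The Algorithm Earns Its Potential}\label{sec:gain}

\begin{lemma}\label{lem:earn}
If the set of free bins just before time $t$ is $S$, then the expected gain of Algorithm~\ref{alg:main} from balls $t,\dots,n$ is at least $\Phi_t(S)$.
\end{lemma}
\begin{proof}
We use backward induction on $t$. The case $t=n+1$ is trivial.

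Fix $t\le n$ and $S$. Let $r_i$ be the probability that bin $i$ is matched at time $t$ when the free set is $S$. The caps give $r_i\le\rho_{i,t}$, and $r_i=0$ for $i\notin S$. The weight of a match is its surplus plus its price, so the expected gain at time $t$ is
\[
\sum_sp_{t,s}\,\varphi_{t,s}(S)+\sum_ir_i\,\pi_{i,t}.
\]
At most one bin is matched at time $t$. By induction, the expected gain after time $t$ is thus at least $\Phi_{t+1}(S)-\sum_{i\in S}r_i\,\partial_i\Phi_{t+1}(S)$. By Fact~\ref{fact:sub}, this is at least $\EE[\Phi_{t+1}(S\setminus D)]$, where $D\subseteq S$ contains each $i$ independently with probability $r_i$. In view of~\eqref{eq:Phi}, it remains to show that
\begin{equation}\label{eq:goal}
\EE[\Phi_{t+1}(S\setminus D)]+\sum_ir_i\,\pi_{i,t}\ \ge\ f_{t,0}(S).
\end{equation}

Let $S_i=S\setminus(D\cap\{1,\dots,i\})$, so that $S_0=S$ and $S_m=S\setminus D$. We claim that for every $i$,
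\begin{equation}\label{eq:onebin}
\EE[f_{t,i}(S_i)\mid S_{i-1}]+r_i\,\pi_{i,t}\ \ge\ f_{t,i-1}(S_{i-1}).
\end{equation}
If $i\notin S$, both sides equal $f_{t,i}(S_{i-1})$. If $i\in S$, then $i\in S_{i-1}$, and the left side equals
\[
f_{t,i}(S_{i-1})-r_i\big(\partial_if_{t,i}(S_{i-1})-\pi_{i,t}\big).
\]
The term in parentheses is nonnegative and $r_i\le\rho_{i,t}$, so~\eqref{eq:onebin} follows from~\eqref{eq:step2}. Taking expectations in~\eqref{eq:onebin} and summing over $i$ gives~\eqref{eq:goal}.
\end{proof}

\subsection{Analysis: The Potential Is Large}\label{sec:potential}

For a set function $f$, define
\[
M_t[f]=(1-c)\,f(B)+c\,\bar f(a_t).
\]
This is the expectation of $f$ on a set that equals $B$ with probability $1-c$ and equals $R(a_t)$ otherwise. We first show that, on this random set, each ball can collect an $\alpha$ fraction of its target.

\begin{lemma}\label{lem:key}
For every ball $t$, scenario $s$ and set $T\subseteq B$,
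\[
(1-c)\min\big(1,h^{t,s}(T)\big)+c\,\EE\Big[\min\big(1,h^{t,s}(T\cap R(a_t))\big)\Big]\ \ge\ \alpha\,\xi^{t,s}(T).
\]
\end{lemma}
\begin{proof}
We drop the indices $t$ and $s$, and write $\mu=\xi(T)\in[0,1]$.

Suppose first that $h(T)\le1$. Then neither minimum truncates. By~\eqref{eq:flow} and Lemma~\ref{lem:curve}(a), the left side is at least $\sum_{i\in T}a_ih_i\ge\gamma\mu\ge\alpha\mu$.

Now suppose that $h(T)>1$, so the first term is $1-c$. The caps lie in $[0,1]$, so the union bound gives $\min(1,h(U))\ge1-\prod_{i\in U}(1-h_i)$ for every set $U$. By independence and~\eqref{eq:flow}, the left side is at least
\[
1-c\prod_{i\in T}\big(1-g(q_i)\,\xi_i\big),
\]
and each factor equals $1-a_ih_i\ge0$. By Fact~\ref{fact:vertex}, all bins but at most one have $\xi_i\in\{0,q_i\}$. For such a bin the factor is at most $e^{-\lambda\xi_i}$, by Lemma~\ref{lem:curve}(b). For the exceptional bin, if there is one, it is at most $\kappa e^{-\lambda\xi_i}$, by Lemma~\ref{lem:curve}(c). Since $\kappa\ge1$, the left side is at least $1-c\kappa e^{-\lambda\mu}$.

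This is a concave function of $\mu$. By~\eqref{eq:constants}, it is nonnegative at $\mu=0$ and equals $\alpha$ at $\mu=1$. Hence it is at least $\alpha\mu$ on $[0,1]$.
\end{proof}

Applying the lemma with $T=T_{t,s}(\theta)$ and integrating over $\theta$ as in~\eqref{eq:phi}, we get
\begin{equation}\label{eq:surplus}
M_t[\varphi_{t,s}]\ \ge\ \alpha\sum_i\xi^{t,s}_i\big(w^{t,s}_i-\pi_{i,t}\big)^+\ \ge\ \alpha\sum_i\xi^{t,s}_i\big(w^{t,s}_i-\pi_{i,t}\big).
\end{equation}
The next lemma recovers the prices subtracted here.

\begin{lemma}\label{lem:prices}
For every $t\le n$, we have $M_t[f_{t,0}]\ge M_{t+1}[\Phi_{t+1}]+\alpha\sum_i\pi_{i,t}\,x_{i,t}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:price} and~\eqref{eq:step2}, we have $f_{t,i-1}(B)=f_{t,i}(B)$ for every $i$. So
\begin{equation}\label{eq:top}
f_{t,0}(B)=\Phi_{t+1}(B).
\end{equation}
Next, taking multilinear extensions in~\eqref{eq:step} gives, for any $a\in[0,1]^B$,
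\[
\bar f_{t,i-1}(a)=\bar f_{t,i}\big(a_1,\dots,(1-\rho_{i,t})a_i,\dots,a_m\big)+\rho_{i,t}\,\pi_{i,t}\,a_i .
\]
Apply this for $i=1,\dots,m$ in turn, starting from the vector $a_t$. Using~\eqref{eq:flow}, we obtain
\[
\bar f_{t,0}(a_t)=\bar\Phi_{t+1}(a')+\sum_i\pi_{i,t}\,g(q_{i,t})\,x_{i,t},
\qquad\text{where }a'_i=A(q_{i,t})-g(q_{i,t})\,x_{i,t}.
\]
The function $A$ is concave with derivative $g$, so $a'_i\ge A(q_{i,t}-x_{i,t})=a_{i,t+1}$. Moreover, $\bar\Phi_{t+1}$ is nondecreasing, $g\ge\gamma$, and prices are nonnegative. Therefore
\begin{equation}\label{eq:product}
\bar f_{t,0}(a_t)\ge\bar\Phi_{t+1}(a_{t+1})+\gamma\sum_i\pi_{i,t}\,x_{i,t}.
\end{equation}
Add $1-c$ times~\eqref{eq:top} to $c$ times~\eqref{eq:product}, and recall that $c\gamma=\alpha$.
\end{proof}

\subsection{Putting It All Together}

The functions $\Phi_t$ are defined on exponentially many sets, but they have short descriptions.

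\begin{lemma}\label{lem:time}
The prices can be computed exactly, in time polynomial in the size of the plan.
\end{lemma}
\begin{proof}
We maintain the current function of the recursion~\eqref{eq:price}--\eqref{eq:Phi} in the form
\[
f(S)=b(S)+\sum_{t'}\sum_sp_{t',s}\,\EE\big[\varphi_{t',s}\big(S\cap R(u^{t'})\big)\big].
\]
Here $b\in\RR^B$, $u^{t'}\in[0,1]^B$, and $t'$ ranges over the balls already processed. Step~\eqref{eq:step} multiplies each $u^{t'}_i$ by $1-\rho_{i,t}$ and replaces $b_i$ by $(1-\rho_{i,t})b_i+\rho_{i,t}\pi_{i,t}$. Step~\eqref{eq:Phi} adds the terms of ball $t$, with $u^t$ equal to the all-ones vector.

Each price requires two evaluations of such an $f$. The set $T_{t',s}(\theta)$ changes at most $m$ times as $\theta$ grows. So by~\eqref{eq:phi} it suffices to compute quantities of the form
\[
\EE\big[\min(1,h(T\cap R(u)))\big]=1-\sum_{U\subseteq T}\Pr[T\cap R(u)=U]\,\big(1-h(U)\big)^+,
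\]
where $h=h^{t',s}$. We may delete the bins of cap zero from $T$. All remaining bins but at most one have $\xi^{t',s}_i=q_{i,t'}>0$. By Lemma~\ref{lem:curve}(a), their caps are at least $\gamma/\lambda>1/2$. So only sets with $|U|\le2$ contribute, and the sum has $O(m^2)$ terms.

It remains to bound the bit lengths. The functions $g$ and $A$ are piecewise polynomial with rational coefficients and a rational breakpoint. Hence the weights, scenario probabilities, caps and numbers $\rho_{i,t}$ have a common denominator $Q$ of polynomial length. The probabilities in the last display have denominators dividing $Q^{nm}$. Each of the $nm$ steps forms linear combinations of weights, earlier prices and entries of $b$, with coefficients whose denominators divide $Q^{nm+3}$. So all denominators divide $Q^{O(n^2m^2)}$. Finally, each price $\pi_{i,t}$ lies between $0$ and $\Phi_{t+1}(B)$, which by Lemma~\ref{lem:earn} is at most $n$ times the largest weight. Each $b_i$ lies between $0$ and the largest price.
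\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The running time is polynomial by Lemma~\ref{lem:time}. For the gain, apply $M_t$ to~\eqref{eq:Phi}, and use~\eqref{eq:surplus} and Lemma~\ref{lem:prices}. Since $\sum_sp_{t,s}\,\xi_i^{t,s}=x_{i,t}$, the price terms cancel, and we get
\[
M_t[\Phi_t]\ \ge\ M_{t+1}[\Phi_{t+1}]+\alpha\sum_{s,i}p_{t,s}\,w^{t,s}_i\,\xi^{t,s}_i .
\]
Summing over $t$ and using $\Phi_{n+1}\equiv0$ shows that $M_1[\Phi_1]$ is at least $\alpha$ times the value of the plan. Since $a_{i,1}=A(1)=1$ for all $i$, we have $M_1[\Phi_1]=\Phi_1(B)$. By Lemma~\ref{lem:earn}, the expected gain of the algorithm is at least $\Phi_1(B)$.
\end{proof}

Applying Theorem~\ref{thm:round} to the plan of an optimal solution of LP-Match proves Theorem~\ref{thm:main} for \ride{}.

\section{Generalizing the Algorithm}

\paragraph{Problem statement.}
Now let the graph be complete, and let ball $t$ draw the weight vector $(w_{i,t,j})_{i\in B}$ with probability $\hat p_{t,j}>0$, from an explicit list of outcomes $j$. Different balls are independent. The weights of a single ball may be arbitrarily correlated.

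\paragraph{Generalizing LP-Match.}
Following~\cite{PPSW}, we maximize $\sum_{i,t,j}w_{i,t,j}\,y_{i,t,j}$ subject to
\[
\sum_iy_{i,t,j}\le\hat p_{t,j}\quad\text{for all }t,j,\qquad
0\le y_{i,t,j}\le\hat p_{t,j}\Big(1-\sum_{t'<t}\sum_{j'}y_{i,t',j'}\Big)\quad\text{for all }i,t,j.
\]
Let $y_{i,t,j}$ be the probability that ball $t$ has outcome $j$ and an optimal online algorithm matches it to $i$. This is a feasible solution, because the outcome of ball $t$ is independent of the earlier decisions. So the LP value is at least $\opton$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, general case]
Take an optimal solution $y$, and put $q_{i,t}=1-\sum_{t'<t}\sum_{j}y_{i,t',j}$. For each $t$ and $j$, the vector $(y_{i,t,j}/\hat p_{t,j})_i$ lies in $\calP(q_t)$. Decompose it into vertices using Fact~\ref{fact:vertex}, and split outcome $j$ in the same proportions. The result is a plan of polynomial size with $x_{i,t}=\sum_jy_{i,t,j}$, and its value is the LP value. Now apply Theorem~\ref{thm:round}.
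\end{proof}

\paragraph{Per-edge guarantees.}
Algorithm~\ref{alg:main} uses the weights, and it may never match certain edges. However, Theorem~\ref{thm:round} holds for every feasible solution and all weights. This gives the following existence statement.

\begin{corollary}
For every feasible solution $x$ of LP-Match, some randomized online algorithm matches every edge $(i,t)$ with probability at least $\alpha\,x_{i,t}$.
\end{corollary}
\begin{proof}
There are finitely many deterministic online algorithms, so the vectors of matching probabilities of randomized online algorithms form a polytope $K$. Suppose that no point of $K$ dominates $\alpha x$ coordinatewise. Then a separating hyperplane gives weights $w\ge0$ with $w\cdot z<\alpha\,w\cdot x$ for all $z\in K$. This contradicts Theorem~\ref{thm:round} for the weights $w$.
\end{proof}

\section{Conclusions and Open Questions}

Unless $\mathrm{P}=\mathrm{NP}$, the best factor within which $\opton$ can be approximated in polynomial time lies between $0.754$ and $10/11$. The integrality gap of LP-Match lies between $0.754$ and $0.808$. Both exact values remain open.

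Our analysis loses in an identifiable place. It charges every free bin its full cap, even when the caps of the free bins sum to more than one, and it credits the unused part only at the bin's smallest marginal value. Can one recover more of this loss while keeping the potential submodular?

Any ratio of $0.808$ or more requires a different upper bound on $\opton$. It would be interesting to know whether constraints on the joint availability of several bins provide one. It is also open whether PSPACE-hardness holds at a constant comparable to that of Theorem~\ref{thm:hard}.

\appendix

\section{LP-Match: An Upper Bound on the Integrality Gap}\label{app:gap}

An example in~\cite{PPSW} bounds the integrality gap by $7/8$. The instance below has three identical bins. It is in the spirit of the tight examples for multi-unit prophet inequalities~\cite{JMZ}.

\begin{proposition}
The integrality gap of LP-Match is at most
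\[
\frac{3-2e^{-1}-e^{-7/4}}{3-e^{-1}-\frac14e^{-7/4}}=0.8075\ldots
\]
\end{proposition}
\begin{proof}
Let $N$ be a large multiple of $4$, and put
\[
p=1/N,\qquad u_2=1-(1-p)^N,\qquad u_3=u_2-(1-p)^{7N/4-1}.
\]
There are three bins and $2N+1$ balls. Each ball arrives with probability $p$ and has the same weight to all three bins. In order, there are $N/4$ balls of weight $u_3$, then $3N/4$ balls of weight $u_2$, then $N$ balls of weight $1$, and finally one ball of weight $N$.

The solution $x_{i,t}=p/3$ is feasible, since $\sum_{t'<t}x_{i,t'}\le2/3$ for every ball $t$. Its value is $2+\frac34u_2+\frac14u_3$.

We compute $\opton$ backwards in time. At a given time, let $W_\ell$ be the optimal future gain with $\ell$ free bins, and let $v_\ell=W_\ell-W_{\ell-1}$ for $\ell=1,2,3$. Moving back over a ball of weight $w$ increases $W_\ell$ by $p\,(w-v_\ell)^+$. Just before the last ball, $(v_1,v_2,v_3)=(1,0,0)$. By induction, after moving back over $k$ balls of weight $1$,
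\[
v_1=1,\qquad v_2=1-(1-p)^k,\qquad v_2-v_3=kp\,(1-p)^{k-1}.
\]
At $k=N$ we have $v_2=u_2$ and $v_2-v_3=(1-p)^{N-1}$. Each ball of weight $u_2$ leaves $v_1$ and $v_2$ unchanged and multiplies $v_2-v_3$ by $1-p$. After all of them, $v_3=u_3$. The balls of weight $u_3$ then change nothing.

Hence $\opton=1+u_2+u_3$. As $N\to\infty$, we have $u_2\to1-e^{-1}$ and $u_3\to1-e^{-1}-e^{-7/4}$, which gives the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ala} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem{AHL} S.~Alaei, M.~Hajiaghayi, and V.~Liaghat. Online prophet-inequality matching with applications to ad allocation. In \emph{EC}, 2012.

\bibitem{BKPS} A.~Braun, T.~Kesselheim, T.~Pollner, and A.~Saberi. Approximating optimum online for capacitated resource allocation. arXiv:2406.07757, 2024.

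\bibitem{BDM} M.~Braverman, M.~Derakhshan, and A.~Molina Lovett. Max-weight online stochastic matching: Improved approximations against the online benchmark. In \emph{EC}, 2022. arXiv:2206.01270.

\bibitem{BDPSW} M.~Braverman, M.~Derakhshan, T.~Pollner, A.~Saberi, and D.~Wajc. New philosopher inequalities for online Bayesian matching, via pivotal sampling. In \emph{SODA}, 2025. arXiv:2407.15285.

\bibitem{DFM} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G.~Tang. Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models. In \emph{EC}, 2020.

\bibitem{FGL} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

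\bibitem{Has} J.~H\aa stad. Some optimal inapproximability results. \emph{Journal of the ACM}, 48(4):798--859, 2001.

\bibitem{JMZ} J.~Jiang, W.~Ma, and J.~Zhang. Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. In \emph{SODA}, 2022.

\bibitem{KS} U.~Krengel and L.~Sucheston. On semiamarts, amarts, and processes with finite value. \emph{Probability on Banach Spaces}, 4:197--266, 1978.

\bibitem{NSW} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. In \emph{SODA}, 2025. arXiv:2301.08680.

\bibitem{OSS} T.~Oliveira, M.~Singh, and S.~Singla. Philosopher and prophet inequalities for divisible items. arXiv:2607.11742, 2026.

\bibitem{PPSW} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online stochastic max-weight bipartite matching: Beyond prophet inequalities. In \emph{EC}, 2021. arXiv:2102.10261.

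\bibitem{PSW} T.~Pollner, A.~Saberi, and A.~Wikum. Optimal rounding for two-stage bipartite matching. arXiv:2510.20153, 2025.

\bibitem{QS} F.~Qiu and S.~Singla. Submodular dominance and applications. In \emph{APPROX}, 2022.

\bibitem{SW} A.~Saberi and D.~Wajc. The greedy algorithm is not optimal for on-line edge coloring. In \emph{ICALP}, 2021.

\bibitem{STW} E.~Sun, Z.~G.~Tang, and Y.~Wang. Combinatorial philosopher inequalities. arXiv:2510.10039, 2025.

\bibitem{TWW} Z.~G.~Tang, J.~Wu, and H.~Wu. (Fractional) online stochastic matching via fine-grained offline statistics. In \emph{STOC}, 2022.

\bibitem{TY} Y.~Teng and Z.~Yang. Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.

\bibitem{TT} A.~Torrico and A.~Toriello. Dynamic relaxations for online bipartite matching. arXiv:1709.01557, 2017.

\end{thebibliography}

\end{document}
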